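\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\S{\mathbb{S}}
\def\Z{\mathbb{Z}}
\def\G{\mathbb{G}}
\def\F{\mathbb{F}}
\def\CP{\mathbb{CP}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cH{\mathcal{H}}
\def\cV{\mathcal{V}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{exam}[equation]{Example}

\title{\Large Borsuk-Ulam Theorems for Arbitrary $C^*$-Algebras,\\ With and Without Symmetry}
\author{Claude}
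\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Borsuk-Ulam theorems for free joins of arbitrary unital $C^*$-algebras. Any $n$ odd elements in a free join of $n+1$ algebras have a common null vector in some representation, and even when no group acts, any $n$ elements have a common eigenvector. Further, $A$ maps to the free join of $A$ and $B$ if and only if $A$ has a character, and it does so equivariantly for a compact quantum group if and only if it has an invariant character. The proofs replace $K$-theory and abelianization by a degree argument for finite rank perturbations of representations.
\end{abstract}

\section{Introduction}\label{sec:intro}

The sphere $\S^n$ is the join of $n+1$ copies of $\Z_2$, and the Borsuk-Ulam theorem extends to joins of compact Hausdorff spaces in general (see \cite{do83}, \cite{pa15b}).

\begin{thm}[Borsuk-Ulam]\label{thm:classical}
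If $\Z_2$ acts on nonempty compact spaces $X_0, \ldots, X_n$, then any $n$ continuous, odd, real-valued functions on their join have a common zero. If the action on $X_0$ is free, then the join of $X_0$ and $X_1$ has no equivariant map to $X_0$, and no equivariant self-map of $X_0$ is null-homotopic.
\end{thm}

Noncommutative Borsuk-Ulam theory asks what becomes of these three claims for $C^*$-algebras. For particular spheres, the claims about maps can be reached through $K$-theory. Passer did this for the $\theta$-deformed spheres $C(\S^k_\rho)$ in \cite{pa15a}, and in \cite{pa16} for the algebras $\mathfrak{R}^{2n}_\rho$, whose self-adjoint generator $x$ anticommutes with the normal generators $z_1, \ldots, z_n$. A general statement, for free actions of compact quantum groups and a join built from tensor products, was conjectured by Baum, D\k{a}browski, and Hajac (\cite{ba15}). It holds in the presence of classical torsion (\cite{pa15b}, \cite{da16}).

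There are three difficulties with a general theory along these lines. First, the claim about zeros, which Taghavi asked about in \cite{ta12}, is destroyed by anticommutation (compare \cite{ch16}). If the generators of $\mathfrak{R}^{2n}_\rho$ anticommute pairwise, then just two odd elements satisfy
\begin{equation*}
\Big(x + \sum \operatorname{Re} z_j\Big)^2 + \Big(\sum \operatorname{Im} z_j\Big)^2 = 1.
\end{equation*}
Second, the general theorems of \cite{pa15b} and \cite{da16} are proved on the space of characters, and for an algebra with no characters they hold for a trivial reason. Third, the conjecture is false even for spaces, as Chirvasitu and A.~D\k{a}browski recently showed using the $p$-adic integers (\cite{ch26}). We show that all three difficulties disappear when no commutation relations are imposed between the factors of a join.

Throughout, $C^*$-algebras are nonzero and unital, homomorphisms and representations are unital $*$-homomorphisms, and $*$ denotes the full free product amalgamated over the unit. The symbol $\Z_p$ denotes the cyclic group of order $p$.

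\begin{defn}
Let $\Delta^k$ be the simplex of probability vectors $t = (t_0, \ldots, t_k)$. The \textit{free join} of $A_0, \ldots, A_k$ is
\begin{equation*}
A_0 \bowtie \cdots \bowtie A_k := \{ y \in C(\Delta^k, A_0 * \cdots * A_k) : y(t) \in C^*(A_j : t_j > 0) \textrm{ for all } t \}.
\end{equation*}
Actions on the factors induce an action on the free product, which is applied pointwise.
\end{defn}

For $k = 1$ this is the construction of Gardella, Hajac, Tobolski, and Wu in \cite{ga18}. They observe that its $K$-theory is always that of $\C$, which leaves few tools for proving lower bounds. Abelianization is also unavailable, as a free join has no characters when its factors have none. Even so, the claim about zeros holds with the classical count and with no assumption on the factors.

\begin{thm}\label{thm:odd}
Let $\Z_2$ act on $A_0, \ldots, A_n$. If $y_1, \ldots, y_n \in A_0 \bowtie \cdots \bowtie A_n$ are odd, then $y_1^*y_1 + \ldots + y_n^*y_n$ is not invertible.
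\end{thm}

There is also a version with no group, which would be empty for commutative algebras.

\begin{thm}\label{thm:eigen}
For any $A_0, \ldots, A_n$ and any $y_1, \ldots, y_n \in A_0 \bowtie \cdots \bowtie A_n$, there is a representation of the free join in which the $y_i$ have a common eigenvector. In particular, if the $y_i$ are self-adjoint, then $C^*(1, y_1, \ldots, y_n)$ has a character.
\end{thm}

Every fiber of the join may contain $M_2(\C)$, the Cuntz algebra $\cO_2$, or all of $B(H)$ unitally, so this is a global phenomenon. It suggests that having no characters is itself a kind of freeness. Our main result confirms this, and it decides exactly when the second claim of Theorem \ref{thm:classical} holds.

\begin{thm}\label{thm:maps}
For any $A$ and $B$, there is a homomorphism $A \to A \bowtie B$ if and only if $A$ has a character. More generally, if a compact quantum group $\G$ acts on $A$ and $B$, then there is an equivariant homomorphism $A \to A \bowtie B$ if and only if $A$ has a $\G$-invariant character.
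\end{thm}

The single case $A = B = \cO_\infty$, with no group, is the negative answer to a question of Blanchard, Rohde, and R{\o}rdam (\cite{bl08}, Question 4.2), which was obtained very recently in \cite{pi26}. The case where $A = B$ is the Jiang-Su algebra $\mathcal{Z}$ complements Pagliero's theorem (\cite{pa26}) that the two embeddings of $\mathcal{Z}$ into $\mathcal{Z} * \mathcal{Z}$ are not approximately unitarily equivalent. Finally, the third claim of Theorem \ref{thm:classical} survives even if the homotopy may use coefficients from an arbitrary algebra.

\begin{thm}\label{thm:homotopy}
Let $p$ be prime, and let $\Z_p$ act on $A$ with no invariant character. Then for any $B$, no equivariant homomorphism $A \to A$ is homotopic, within the homomorphisms $A \to A * B$, to a homomorphism $A \to B$.
\end{thm}

For $B = \C$ and free actions, this is \cite{pa15b}, Theorem 2.3. That case has content only when $A$ has a character, whereas homomorphisms $A \to B(H)$ always exist.

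To prove these results, we represent all factors on one Hilbert space and conjugate them by unitaries which move only an $N$-dimensional subspace. An Euler class controls the components of the vectors $y_i \xi$ inside that subspace; the use of Euler classes as obstructions in $C^*$-algebras goes back to Villadsen (\cite{vi98}). The difficulty is that the vectors must also lie in the subspace, while they depend on it. Section \ref{sec:frames} solves this infinite-dimensional fixed point problem. Section \ref{sec:zeros} proves Theorems \ref{thm:odd} and \ref{thm:eigen}, and Section \ref{sec:homs} proves Theorems \ref{thm:maps} and \ref{thm:homotopy}.

\section{Frames}\label{sec:frames}

Fix $N \geq 1$ and an infinite-dimensional Hilbert space $H$. A \textit{frame} is an isometry $V: \C^N \to H$. Given finite sets $\cS \subset B(H)$ and $\cX \subset H$ with $1 \in \cS$, the \textit{moments} of any $V \in \Hom(\C^N, H)$ are
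\begin{equation*}
\mu(V) := \big( (V^*aV)_{a \in \cS}, (V^*\eta)_{\eta \in \cX} \big) \in \Lambda := M_N(\C)^{\cS} \oplus (\C^N)^{\cX}.
\end{equation*}
The group $U(N)$ acts on $\Hom(\C^N, H)$ by $V \mapsto Vg^*$. It acts on $\Lambda$ by conjugating the matrices and multiplying the vectors, so that $\mu$ is equivariant. Let $M$ be a closed, connected, oriented manifold with a smooth action of $U(N)$, and let $E$ be an equivariant Hermitian vector bundle over $M$, with Euler class $e(E)$.

\begin{defn}
The bundle $E$ is \textit{essential} if for some field $\F$ there is a class $\beta \in H^*(M; \F)$, pulled back from $M/U(N)$, with $\langle e(E) \beta, [M] \rangle \neq 0$.

A \textit{tame section} of $E$ is a function of a frame $V$ and a point $m \in M$ of the form $\sigma(\mu(V), m)$, where $\sigma: \Lambda \times M \to E$ is continuous and equivariant, and $\sigma(\lambda, m) \in E_m$. A \textit{tame vector} is a function of the form
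\begin{equation*}
Y(V, m) = \sum_{a \in \cS} aV v_a(\mu(V), m) + \sum_{\eta \in \cX} c_\eta(\mu(V), m)\, \eta \in H,
\end{equation*}
where each $v_a: \Lambda \times M \to \C^N$ is continuous and equivariant, and each $c_\eta: \Lambda \times M \to \C$ is continuous and invariant.
\end{defn}

Tameness is preserved by sums and by enlarging $\cS$ and $\cX$.

\begin{thm}\label{thm:frames}
Let $\sigma$ be a tame section of an essential bundle $E$, and let $Y_1, \ldots, Y_N$ be tame vectors. For every $\varepsilon > 0$ there are a frame $V$ and a point $m \in M$ with
\begin{equation*}
\|\sigma(\mu(V), m)\| < \varepsilon \qquad \textrm{and} \qquad \|(1 - VV^*) Y_j(V, m)\| < \varepsilon \textrm{ for all } j.
\end{equation*}
\end{thm}

The proof is a continuation argument of Leray-Schauder type, although the operators in $\cS$ are not compact. Once the moments are treated as independent unknowns, the equations $Y_j \in \Ran(V)$ become linear in $V$. A degree is available wherever this linear system is Fredholm. Where it stops being Fredholm it has approximate null vectors, and we use them to keep the solutions away.

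\begin{proof}
After passing to a subspace which contains $\cX$ and reduces $\cS$, we may assume $H$ is separable. Fix $0 < \delta < \min\{\varepsilon, 1\}$ and a frame $\Xi$ with columns $\xi_1, \ldots, \xi_N$. Write $v_{j,a}$ and $c_{j,\eta}$ for the coefficients of $Y_j$, and let
\begin{equation*}
\cP := \Lambda \times M \times M_N(\C) \times [0,1], \qquad g(\lambda, m, z, r) := (g\lambda, gm, gz, r).
\end{equation*}
For $x = (\lambda, m, z, r) \in \cP$, where $z$ has columns $z_j$, define $T_x: \Hom(\C^N, H) \to H^N$ and $c_x \in H^N$ by
\begin{equation*}
(T_x V)_j = V z_j - r \sum_{a} aV v_{j,a}(\lambda, m), \qquad (c_x)_j = (1-r)\xi_j + r \sum_\eta c_{j,\eta}(\lambda, m)\, \eta.
\end{equation*}
Both are norm continuous in $x$, and they satisfy $T_{gx}(Vg^*) = T_x V$ and $c_{gx} = c_x$. We identify $\Hom(\C^N, H)$ with the Hilbert space $H^N$ when convenient.

\medskip
\noindent\textit{Step 1: the Fredholm region.} Let $\Omega \subseteq \cP$ be the open, invariant set on which $T_x$ is Fredholm of index zero. The action on $\Omega$ is free. Indeed, if $gx = x$ and $g \neq 1$, then all of the vectors $z_j$ and $v_{j,a}(\lambda, m)$ lie in the proper subspace $\ker(g - 1)$. Every $V$ which vanishes on this subspace belongs to $\ker T_x$, so $T_x$ is not Fredholm.

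Next, suppose $x \in \partial \Omega := \overline{\Omega} \setminus \Omega$. Since the index is locally constant, $T_x$ is not Fredholm. Its image in the Calkin algebra is thus a non-invertible limit of invertible elements, and such an element is not left invertible. Hence there is an orthonormal sequence $W_l$ with $T_x W_l \to 0$.

\medskip
\noindent\textit{Step 2: a correction near the boundary.} Let $\cK \subset M_N(\C)^{\cS \times \cS}$ be the set of limits
\begin{equation*}
\gamma_{a,b} = \lim_l \, (aW_l)^*(bW_l)
\end{equation*}
along weakly null sequences $W_l \in \Hom(\C^N, H)$. This set is invariant under $U(N)$. It is also a convex cone, since the cross terms between two weakly null sequences tend to zero after one of them is replaced by a suitable subsequence. If $W_l$ realizes $\gamma$, then
\begin{equation*}
R(x, \gamma) := \lim_l \|T_x W_l\|^2
\end{equation*}
depends only on $x$ and $\gamma$, as is seen by expanding the square. It is continuous in $x$, linear in $\gamma$, and invariant under $U(N)$. Moreover, for each fixed $V$,
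\begin{equation*}
\mu(V + W_l) \to \mu(V) + \overline{\gamma}, \qquad \textrm{where } \overline{\gamma} := \big((\gamma_{1,a})_{a \in \cS}, 0\big) \in \Lambda.
\end{equation*}

Let $\Lambda_0$ be the closure of the set of moments of frames, and put
\begin{equation*}
\kappa := 2 + \max_j \max_{\Lambda_0 \times M} \Big( \sum_a \|a\| \|v_{j,a}\| + \sum_\eta |c_{j,\eta}| \|\eta\| \Big).
\end{equation*}
Define invariant subsets of $\cP$ by
\begin{equation*}
C := \{ \lambda \in \Lambda_0, \ \|z_j\| \leq \kappa \textrm{ for all } j \}, \qquad D := \{ r = 0, \ zz^* \geq \tfrac{1}{2} \}.
\end{equation*}
The set $C$ is compact. The set $D$ is closed, and it lies in $\Omega$ because $T_x V = Vz$ when $r = 0$. We claim there is a continuous, equivariant map $\gamma: \cP \to \cK$ with
\begin{equation}\label{eq:gamma}
R(x, \gamma(x)) \leq \delta^2 \textrm{ on } \cP, \qquad \gamma = 0 \textrm{ on } D, \qquad \Tr \gamma_{1,1} = N + 1 \textrm{ on } C \cap \partial\Omega.
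\end{equation}
By Step 1, each $x \in C \cap \partial \Omega$ admits $\gamma^x \in \cK$ with $R(x, \gamma^x) = 0$ and $\Tr \gamma^x_{1,1} = N+1$. The inequality $R(\cdot, \gamma^x) < \delta^2$ then holds on a neighborhood of $x$ which misses $D$. Cover $C \cap \partial\Omega$ by the neighborhoods of finitely many points $x_i$. Choose continuous $f_i \geq 0$ supported in them, with $\sum f_i \leq 1$ everywhere and $\sum f_i = 1$ on $C \cap \partial\Omega$. The map $\gamma' = \sum f_i \gamma^{x_i}$ satisfies (\ref{eq:gamma}), and so does its equivariant average $\gamma(x) = \int g^{-1} \gamma'(gx) \, dg$. The average takes values in $\cK$ because $\cK$ is a convex subset of a finite-dimensional space.

\medskip
\noindent\textit{Step 3: the equations.} Consider the following system in the unknowns $x \in \Omega$ and $V \in \Hom(\C^N, H)$.
\begin{equation}\label{eq:system}
T_x V - c_x = 0 \qquad V^*V + \gamma_{1,1}(x) - 1 = 0 \qquad \mu(V) + \overline{\gamma}(x) - \lambda = 0 \qquad \sigma(\lambda, m) = 0
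\end{equation}
Given a solution, let $W_l$ realize $\gamma(x)$. The maps $V + W_l$ are asymptotically isometric, so polar decomposition produces frames $V_l$ with $\|V_l - (V + W_l)\| \to 0$. These satisfy
\begin{equation}\label{eq:limit}
\mu(V_l) \to \lambda \qquad \textrm{and} \qquad \limsup_l \|T_x V_l - c_x\| \leq \delta.
\end{equation}
If $r = 1$, then $\sigma(\mu(V_l), m) \to 0$ and $\limsup \|V_l z_j - Y_j(V_l, m)\| \leq \delta$, which proves the theorem. Assume from now on that no solution has $r = 1$.

For any solution, (\ref{eq:limit}) shows that $\lambda \in \Lambda_0$, and since $\|z_j\| = \|V_l z_j\|$, it also shows that $\|z_j\| \leq \kappa$. The second equation gives $\|V\| \leq 1$ and $\Tr \gamma_{1,1}(x) \leq N$. Thus $x$ belongs to the compact set
\begin{equation*}
C' := C \cap \overline{\Omega} \cap \{ \Tr \gamma_{1,1} \leq N \},
\end{equation*}
and $C' \subset \Omega$ by (\ref{eq:gamma}).

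\medskip
\noindent\textit{Step 4: reduction to finite dimensions.} Surjectivity is an open condition, so by compactness there is a finite-dimensional subspace $K \subset H$, containing $\cX$ and the $\xi_j$, such that $\Ran(T_x) + K^N = H^N$ for all $x \in C'$. Let $\Omega'$ be the open, invariant subset of $\Omega$ on which this equality holds. Then
\begin{equation*}
\cV := \{ (x, V) : x \in \Omega', \ T_x V \in K^N \}
\end{equation*}
is the kernel of a continuous family of surjective Fredholm operators onto $H^N/K^N$. It is therefore an equivariant complex vector bundle over $\Omega'$, of rank $N \dim K$. It contains all solutions of (\ref{eq:system}), and they form a compact set by Step 3.

Since $U(N)$ is compact and connected and acts freely, $X := \{(x, V) \in \cV : r < 1\}/U(N)$ is an oriented manifold, with boundary $X_0 = \{r = 0\}$. The left sides of (\ref{eq:system}) define a continuous section $\Phi$ of an oriented vector bundle over $X$, with fibers
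\begin{equation*}
K^N \oplus M_N(\C)_{\mathrm{sa}} \oplus \Lambda \oplus E_m.
\end{equation*}
Because no solution has $r = 1$, the zero set of $\Phi$ is compact. Hence $\Phi$ pulls the Thom class back to a compactly supported class $e(\Phi) \in H^*_c(X; \F)$. The class $\beta$ which makes $E$ essential also pulls back to $X$, along $X \to M/U(N)$. A compactly supported class on $X$ evaluates to zero on the boundary, so
\begin{equation}\label{eq:stokes}
\langle e(\Phi) \beta, [X_0] \rangle = 0.
\end{equation}

\noindent\textit{Step 5: the count on the boundary.} When $r = 0$, the operator $V \mapsto Vz$ is Fredholm exactly when $z$ is invertible. Each orbit of invertible matrices contains a unique positive one, so
\begin{equation*}
X_0 \cong \Hom(\C^N, K) \times \{z > 0\} \times \Lambda \times M.
\end{equation*}
At a zero of $\Phi$ we have $V = \Xi z^{-1}$ and $z^{-2} = V^*V \leq 1$. Consequently $\gamma$ vanishes on a neighborhood of the zero set in $X_0$, and on that neighborhood
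\begin{equation*}
\Phi = \big( Vz - \Xi, \ V^*V - 1, \ \mu(V) - \lambda, \ \sigma(\lambda, m) \big).
\end{equation*}
The first three components do not involve $m$, and they vanish only at $(V, z, \lambda) = (\Xi, 1, \mu(\Xi))$. Their derivative at this point is a map between spaces of equal dimension, and it is injective: if $\dot{V} + \Xi \dot{z} = 0$, then the derivative of $V^*V$ is $-2\dot{z}$, and $\dot{V}$ determines $\dot{\lambda}$. By multiplicativity of Thom classes, the left side of (\ref{eq:stokes}) equals $\pm \langle e(E) \beta, [M] \rangle \neq 0$. This is a contradiction.
\end{proof}

\section{Zeros}\label{sec:zeros}

The $k+1$ factors of a join will correspond to $k+1$ local trivializations of a vector bundle.

\begin{defn}
An \textit{$(N, k)$-twist} consists of a manifold $M$ as in Section \ref{sec:frames}, an equivariant Hermitian bundle $L$ of rank $N$ over $M$, a continuous invariant map $t: M \to \Delta^k$, and continuous families of unitaries $\tau_j(m): \C^N \to L_m$, defined where $t_j(m) > 0$, such that $\tau_j(gm) = g \tau_j(m) g^*$.
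\end{defn}

\begin{exam}\label{exam:scalar}
Let $U(N)$ act trivially on $\CP^k$ and on its hyperplane bundle $\Theta$, and let $\theta = c_1(\Theta)$. Put $t_j = |w_j|^2/\|w\|^2$ in homogeneous coordinates, so that $\Theta$ has a unit section $\zeta_j$ where $t_j > 0$. Then $L = \C^N \otimes \Theta$ and $\tau_j v = v \otimes \zeta_j$ define an $(N,k)$-twist. The Euler class of $L^{\oplus N}$ is $\theta^{N^2}$, which generates the top cohomology group if $k = N^2$.
\end{exam}

This example would prove Theorem \ref{thm:odd} for joins of $n^2 + 1$ factors. To reach the sharp count, we twist one line at a time, as in a Bott-Samelson tower.

\begin{lem}\label{lem:tower}
For every $N \geq 1$ there is an $(N, N)$-twist with $\langle e(L^{\oplus N}), [M] \rangle = \pm N!$. In particular, $L^{\oplus N}$ is essential.
\end{lem}
\begin{proof}
Let $M_0 = \CP^N$, with $t$, $\Theta$, and $\zeta_j$ as above, and let $L_0 = M_0 \times \C^N$ with the standard action on fibers. For $1 \leq i \leq N$, let $M_i$ be the bundle of lines in $L_{i-1}$ over $M_{i-1}$, and let $\ell_i \subseteq L_{i-1}$ be the tautological line bundle. Suppressing pullbacks, define
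\begin{equation*}
L_i := \ell_i^\perp \oplus (\ell_i \otimes \Theta).
\end{equation*}
Where $t_j > 0$, the section $\zeta_j$ gives an equivariant unitary $L_{i-1} \to L_i$. The composition of these is a trivialization $\tau_j$ of $L := L_N$, so we have a twist over $M := M_N$, a manifold of dimension $2N^2$.

With $h_i = -c_1(\ell_i)$, the total Chern class of $L$ is
\begin{equation*}
c(L) = \prod_{i=1}^N \frac{1 - h_i + \theta}{1 - h_i} = \prod_{i=1}^N \Big( 1 + \frac{\theta}{1 - h_i} \Big).
\end{equation*}
Hence $c_N(L) \equiv \theta \sum_i h_i^{N-1}$ modulo $\theta^2$. Since $\theta^{N+1} = 0$, it follows that
\begin{equation*}
e(L^{\oplus N}) = c_N(L)^N = \theta^N \Big( \sum_i h_i^{N-1} \Big)^N.
\end{equation*}
The class $\theta^N$ is dual to a fiber of $M \to \CP^N$. The trivializations identify this fiber with $(\CP^{N-1})^N$ and the $h_i$ with its hyperplane classes. On the fiber, $(\sum_i h_i^{N-1})^N = N! \prod_i h_i^{N-1}$.
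\end{proof}

We now describe the representations to be used. Suppose $A_0, \ldots, A_k$ have representations $\pi_j$ on a common Hilbert space, which is equipped with a decomposition and a unit vector as follows.
\begin{equation}\label{eq:setup}
\cH = H' \oplus H^d \qquad\qquad \dim H = \infty \qquad\qquad \xi \in H'
\end{equation}
Let $\iota_1, \ldots, \iota_d: H \to \cH$ be the inclusions, and let $Q$ be the projection onto $H^d$. For a unitary $u$ on $H$, put $\widehat{u} = 1_{H'} \oplus u \oplus \cdots \oplus u$. A tuple $\mathbf{u} = (u_0, \ldots, u_k)$ of such unitaries determines a representation $\pi_{\mathbf{u}}$ of $A_0 * \cdots * A_k$ by
\begin{equation*}
\pi_{\mathbf{u}}(a) = \widehat{u}_j \pi_j(a) \widehat{u}_j^*, \qquad a \in A_j.
\end{equation*}
Given a twist, call a map $y: M \to A_0 * \cdots * A_k$ \textit{admissible} if it is continuous and invariant, with $y(m) \in C^*(A_j : t_j(m) > 0)$. For example, any element of the free join becomes admissible when composed with $t$.

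\begin{prop}\label{prop:core}
Fix an $(N, k)$-twist with $N = dn$, and let $y_1, \ldots, y_n$ be admissible. Let $F$ be an equivariant Hermitian bundle over $M$, possibly zero, with continuous equivariant sections $f_1, \ldots, f_n$. If $L^{\oplus N} \oplus F$ is essential, then for every $\varepsilon > 0$ there are $m \in M$ and $\mathbf{u}$ such that
\begin{equation*}
\|Q \pi_{\mathbf{u}}(y_i(m)) \xi\| < \varepsilon \textrm{ for all } i \qquad \textrm{and} \qquad \Big\| \sum_i \langle \pi_{\mathbf{u}}(y_i(m)) \xi, \xi \rangle f_i(m) \Big\| < \varepsilon.
\end{equation*}
\end{prop}
\begin{proof}
By an invariant partition of unity, any admissible map is a uniform limit of finite sums of monomials
\begin{equation*}
y(m) = \psi(m) \, a_1 \cdots a_s, \qquad a_l \in A_{j_l},
\end{equation*}
where $\psi$ is a continuous invariant function supported in the open set $\bigcap_l \{t_{j_l} > 0\}$. Since each $\pi_{\mathbf{u}}$ is contractive, we may assume that the $y_i$ are such sums.

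For a frame $V$ and $m \in M$, choose any unitary $\phi: L_m \to \C^N$. Put
\begin{equation*}
u_j := (1 - VV^*) + V \phi \, \tau_j(m) V^*
\end{equation*}
if $t_j(m) > 0$, and $u_j := 1$ otherwise. No continuity is required of $\phi$, as it will drop out.

Consider one monomial $y$, and write $b_l = \pi_{j_l}(a_l)$. Since each $\widehat{u}_j$ fixes $\xi$, on the support of $\psi$ we have
\begin{equation*}
\pi_{\mathbf{u}}(y(m)) \xi = \widehat{u}_{j_1} Z, \qquad Z := \psi(m) \, b_1 G_1 b_2 \cdots G_{s-1} b_s \xi,
\end{equation*}
where
\begin{equation*}
G_l := \widehat{u}_{j_l}^* \widehat{u}_{j_{l+1}} = 1 + \sum_{\nu = 1}^d \iota_\nu V \Gamma_l V^* \iota_\nu^*, \qquad \Gamma_l := \tau_{j_l}(m)^* \tau_{j_{l+1}}(m) - 1 \in M_N(\C).
\end{equation*}
The matrices $\Gamma_l$ do not involve $\phi$, and they satisfy $\Gamma_l(gm) = g \Gamma_l(m) g^*$. Set $Z = 0$ off the support of $\psi$. For each product $b$ of consecutive $b_l$, place the operators $\iota_\nu^* b \iota_{\nu'}$ in $\cS$ and the vectors $\iota_\nu^* b \xi$ and $\iota_\nu^* b^* \xi$ in $\cX$. Multiplying out the $G_l$ writes $Y_\nu := \iota_\nu^* Z$ as a sum of terms of the forms
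\begin{equation*}
\psi \, \eta \qquad \textrm{and} \qquad aV \Big[ \psi \, \Gamma_{l_1} (V^* a' V) \Gamma_{l_2} \cdots \Gamma_{l_q} (V^* \eta) \Big],
\end{equation*}
with $a, a', \ldots \in \cS$ and $\eta \in \cX$. The bracket is a polynomial in the moments whose coefficients extend continuously by zero to all of $M$, and it is equivariant. Hence $Y_\nu$ is a tame vector. For the same reason, $\sigma_\nu := \tau_{j_1}(m) V^* Y_\nu$ is a tame section of $L$. The same expansion shows that $\langle \pi_{\mathbf{u}}(y(m))\xi, \xi \rangle = \langle Z, \xi \rangle$ is a continuous invariant function on $\Lambda \times M$, evaluated at $(\mu(V), m)$. Finally,
\begin{equation}\label{eq:split}
\iota_\nu^* \pi_{\mathbf{u}}(y(m)) \xi = u_{j_1} Y_\nu = (1 - VV^*) Y_\nu + V \phi \, \sigma_\nu.
\end{equation}

Summing over the monomials of each $y_i$ gives $dn = N$ tame vectors $Y_{i,\nu}$ and $N$ tame sections $\sigma_{i,\nu}$ of $L$. By (\ref{eq:split}),
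\begin{equation*}
\|Q \pi_{\mathbf{u}}(y_i(m)) \xi\|^2 = \sum_\nu \Big( \|(1 - VV^*) Y_{i,\nu}\|^2 + \|\sigma_{i,\nu}\|^2 \Big).
\end{equation*}
The $\sigma_{i,\nu}$, together with $\sum_i \langle \pi_{\mathbf{u}}(y_i(m)) \xi, \xi \rangle f_i(m)$, form a tame section of $L^{\oplus N} \oplus F$. Theorem \ref{thm:frames} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Choose an infinite-dimensional $H$ on which every $A_j$ has a representation $\rho_j$. Writing $a = a_+ + a_-$ for the decomposition into even and odd parts, represent $A_j$ on $\cH = H \oplus H$ by
\begin{equation*}
\pi_j(a) = \left[\begin{array}{cc} \rho_j(a_+) & \rho_j(a_-) \\ \rho_j(a_-) & \rho_j(a_+) \end{array}\right].
\end{equation*}
Let $H'$ be the first summand, so $d = 1$. The unitaries $\widehat{u}_j$ are diagonal, so $\pi_{\mathbf{u}}$ sends odd elements of the free product to off-diagonal matrices. Therefore $\pi_{\mathbf{u}}(y_i(t))\xi = Q\pi_{\mathbf{u}}(y_i(t))\xi$. By Proposition \ref{prop:core}, with $F = 0$ and the $(n,n)$-twist of Lemma \ref{lem:tower}, these $n$ vectors can be made arbitrarily small at once. Thus $\sum y_i^* y_i$ is not bounded below.
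\end{proof}

\noindent \textit{Remark.} The count is sharp. If each $A_j$ contains an odd self-adjoint unitary $w_j$, then the $n+1$ odd elements $\sqrt{t_j}\, w_j$ have square sum $1$. In this case the free join has local-triviality dimension and weak local-triviality dimension (\cite{ga18}) exactly $n$.

\medskip

For a state $\omega$, write $\operatorname{Var}_\omega(a) = \omega(a^*a) - |\omega(a)|^2$. If $\operatorname{Var}_\omega(a) = 0$, then the cyclic vector of the GNS representation is an eigenvector of $a$, so $\omega(ba) = \omega(b)\omega(a)$ for all $b$. In particular, a state whose variance vanishes on a set with dense span is a character.

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
Represent all of the $A_j$ on one infinite-dimensional space $\cH$, choose a unit vector $\xi$, and take $H' = \C\xi$ and $H = \xi^\perp$. The state $\omega(y) = \langle \pi_{\mathbf{u}}(y(t))\xi, \xi \rangle$ of the free join has $\operatorname{Var}_\omega(y) = \|Q\pi_{\mathbf{u}}(y(t))\xi\|^2$. By Proposition \ref{prop:core} and Lemma \ref{lem:tower}, the infimum of $\sum_i \operatorname{Var}_\omega(y_i)$ over all states is zero, and it is attained by weak-$*$ compactness.
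\end{proof}

Characters on products of algebras which have none were studied by Robert and R{\o}rdam in \cite{ro13}. Free joins produce them from any starting algebra.

\begin{cor}
For any $B$, let $J_k$ be the free join of $k+1$ copies of $B$. Then $\prod_{k} J_k$ has a character.
\end{cor}
\begin{proof}
Any $n$ elements have variance zero in a state which factors through $J_n$. Take a weak-$*$ cluster point along the finite subsets of the product.
\end{proof}

\section{Homomorphisms}\label{sec:homs}

As in the classical theory (\cite{do83}, \cite{ch16}), a single homotopy can be iterated to reach joins with any number of factors. For a finite group $G$, write the points of the topological join $G^{*(k+1)}$ as formal sums $x = \sum t_j g_j$, with $t \in \Delta^k$. Families of homomorphisms are called continuous if they are continuous in the point-norm topology, and $B_0, B_1, \ldots$ denote copies of $B$.

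\begin{lem}\label{lem:iterate}
Let $\alpha$ be an action of a finite abelian group $G$ on $A$. Let $h_s: A \to A * B$, $s \in [0,1]$, be a continuous path of homomorphisms such that $h_0$ is an $\alpha$-equivariant map into $A$ and $h_1$ maps into $B$. Then for each $k$ there is a continuous family of homomorphisms $\Psi_x: A \to B_0 * \cdots * B_k$, $x \in G^{*(k+1)}$, with
\begin{equation*}
\Psi_{gx} = \Psi_x \circ \alpha_g \qquad \textrm{and} \qquad \Psi_x(A) \subseteq C^*(B_j : t_j > 0).
\end{equation*}
If $G$ is trivial and every $h_s$ is equivariant for actions of a compact quantum group on $A$ and $B$, then so is every $\Psi_x$.
\end{lem}
\begin{proof}
For $k = 0$, let $\Psi_g = h_1 \circ \alpha_g$. Given the family for $k$, define the family for $k+1$ at $x = (1-s)x' + sg$ by
\begin{equation*}
\Psi_x := (\Psi_{g^{-1}x'} * \id) \circ h_s \circ \alpha_g,
\end{equation*}
where $\id$ identifies $B$ with $B_{k+1}$. At $s = 0$ this equals $\Psi_{x'} \circ h_0$, which is independent of $g$. At $s = 1$ it equals $h_1 \circ \alpha_g: A \to B_{k+1}$, which is independent of $x'$. The family is therefore well-defined on the join, and it is continuous because homomorphisms are contractive. The remaining properties follow inductively from the formula.
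\end{proof}

An action of a compact quantum group $\G$ on $A$ is a coassociative homomorphism $\delta_A: A \to A \otimes C(\G)$ such that $\delta_A(A)(1 \otimes C(\G))$ has dense span. Actions on $A$ and $B$ extend to $A * B$ by the universal property. A homomorphism $A \to A \bowtie B$ is \textit{equivariant} if its evaluations $A \to A * B$ are, and a state $\omega$ is \textit{invariant} if $(\omega \otimes \id)\delta_A(a) = \omega(a) 1$ for all $a$. We use two standard facts.
\begin{enumerate}
\item The elements $a \in A$ for which $\delta_A(a)$ lies in the algebraic tensor product of $A$ with the span of the matrix coefficients of irreducible representations are dense in $A$ (\cite{po95}, Theorem 1.5).
\item If $\pi_h$ is the GNS representation of the Haar state on $L^2(\G)$, then the right regular representation $W$ satisfies $W(\pi_h(f) \otimes 1)W^* = (\pi_h \otimes \id)\Delta(f)$, and it contains each irreducible representation with finite, nonzero multiplicity (\cite{ne13}, Section 1.5).
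\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:maps}]
The first claim is the second for trivial $\G$. An invariant character $\chi$ gives the equivariant homomorphism $a \mapsto \chi(a)1$. Conversely, an equivariant homomorphism $A \to A \bowtie B$ is a path $h_s$ as in Lemma \ref{lem:iterate} with $G$ trivial. We thus obtain equivariant homomorphisms $\Psi_t$, $t \in \Delta^k$, for every $k$.

Let $\rho$ be a representation of $B$ on an infinite-dimensional space $H$. On $\cH = H \otimes L^2(\G)$, put $\pi = (\rho \otimes \pi_h)\delta_B$ and $U = 1 \otimes W$. Then $\pi$ is covariant, meaning
\begin{equation*}
U(\pi(b) \otimes 1)U^* = (\pi \otimes \id)\delta_B(b).
\end{equation*}
Fix a $U$-invariant unit vector $\xi$. Let $a_1, \ldots, a_n$ belong to the dense subset in the first fact above. Choose a finite set $I$ of irreducible representations, including the trivial one, whose coefficients account for all of the $\delta_A(a_i)$. The sum of the corresponding isotypic subspaces of $\cH$ is $\cH_I = H \otimes L^2_I$, where $d := \dim L^2_I$ is finite. The trivial representation has infinite multiplicity, so $\cH_I \ominus \C\xi$ is equivalent to $H \otimes L^2_I = H^d$ as a representation of $\G$. Letting $H'$ be its orthogonal complement, we obtain a decomposition (\ref{eq:setup}) in which every $\widehat{u}$ commutes with $U$.

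Take $k = N = dn$ and $\pi_j = \pi$ for all $j$. Every $\pi_{\mathbf{u}}$ is covariant, and hence so is the representation $\varpi := \pi_{\mathbf{u}} \circ \Psi_t$ of $A$. Since $\xi$ is invariant, the state $\omega = \langle \varpi(\cdot)\xi, \xi \rangle$ is invariant, and
\begin{equation*}
U(\varpi(a_i)\xi \otimes 1) = (\varpi \otimes \id)(\delta_A(a_i)) (\xi \otimes 1).
\end{equation*}
The right side involves only coefficients of representations in $I$, so $\varpi(a_i)\xi \in \cH_I = \C\xi \oplus H^d$. Consequently $\operatorname{Var}_\omega(a_i) = \|Q\varpi(a_i)\xi\|^2$.

Apply Proposition \ref{prop:core} to the admissible maps $y_i(m) = \Psi_{t(m)}(a_i)$, with $F = 0$ and the twist of Lemma \ref{lem:tower}. It provides invariant states in which $a_1, \ldots, a_n$ have arbitrarily small variance. The invariant states form a weak-$*$ compact set, so one of them has variance zero on the entire dense subset. This state is a character.
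\end{proof}

Recall that an action is free if $(A \otimes 1)\delta_A(A)$ has dense span in $A \otimes C(\G)$. If a free action has an invariant character $\chi$, then applying $\chi \otimes \id$ shows that $C(\G) = \C$. So for a free action of any nontrivial $\G$, there is no equivariant homomorphism $A \to A \bowtie B$, whatever $B$ may be. This includes the $p$-adic actions of \cite{ch26}, which do admit equivariant homomorphisms into the commutative join. With no group at all, we reach the following.

\begin{cor}\label{cor:local}
Suppose $A$ has no characters. Then no homomorphism from $A$ into the first factor of $A * A$ is homotopic to a homomorphism into the second factor. Equivalently, the continuous field $A \bowtie A$ over $[0,1]$ receives no homomorphism from $A$, even though its restrictions to $[0, \frac{2}{3}]$ and $[\frac{1}{3}, 1]$ both contain $A$ unitally.
\end{cor}

It remains to treat homotopies which ignore the action. In this case the group acts on the parameter space, rather than on the Hilbert space.

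\begin{proof}[Proof of Theorem \ref{thm:homotopy}]
Suppose such a homotopy exists. We construct an invariant character. Identify $G = \Z_p$ with the $p$th roots of unity, and say that $a$ has degree $e$ if $\alpha_g(a) = g^e a$. Fix $a_1, \ldots, a_r \in A$ of degree $0$ and $b_1, \ldots, b_q \in A$ of degrees $e_1, \ldots, e_q \in \{1, \ldots, p-1\}$, where $q \geq 1$. Put $N = r + q(q+1)$ and $k = N^2$.

The sphere $\S^{2q+1} \subset \C^{q+1}$ is a free $G$-complex and $G^{*(2q+2)}$ is $2q$-connected, so there is an equivariant map $s \mapsto \sum_\nu c_\nu(s) g_\nu(s)$ from the former to the latter. For $t \in \Delta^k$, consider the point
\begin{equation*}
x(t, s) = \sum_{j, \nu} t_j c_\nu(s) \, g_\nu(s)
\end{equation*}
in the join of $(k+1)(2q+2)$ copies of $G$, indexed by pairs $(j, \nu)$. Compose the homomorphism $\Psi_{x(t,s)}$ of Lemma \ref{lem:iterate} with the map which identifies each $B_{(j,\nu)}$ with $B_j$. The result is a continuous family $\Psi_{t,s}: A \to B_0 * \cdots * B_k$ with
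\begin{equation*}
\Psi_{t, gs} = \Psi_{t,s} \circ \alpha_g \qquad \textrm{and} \qquad \Psi_{t,s}(A) \subseteq C^*(B_j : t_j > 0).
\end{equation*}

Let $M = \CP^k \times (\S^{2q+1}/G)$ with the trivial action of $U(N)$, and pull back the twist of Example \ref{exam:scalar} from the first factor. The $N$ functions
\begin{equation*}
\Psi_{t,s}(a_i) \quad (1 \leq i \leq r) \qquad \textrm{and} \qquad \overline{s_l}^{\, e_i} \, \Psi_{t,s}(b_i) \quad (1 \leq i \leq q, \ 0 \leq l \leq q)
\end{equation*}
are unchanged under $s \mapsto gs$, so they define admissible maps on $M$. Let $\ell$ be the line bundle on the lens space $\S^{2q+1}/G$ whose sections are the functions with $f(gs) = gf(s)$, and let $F = \ell^{\otimes e_1} \oplus \cdots \oplus \ell^{\otimes e_q}$. Assign the zero section of $F$ to each $\Psi_{t,s}(a_i)$, and assign the section $s_l^{e_i}$ of the $i$th summand to $\overline{s_l}^{\, e_i} \Psi_{t,s}(b_i)$.

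Now,
\begin{equation*}
e(L^{\oplus N} \oplus F) = e_1 \cdots e_q \; \theta^k \, c_1(\ell)^q.
\end{equation*}
This class is nonzero modulo $p$, as $c_1(\ell)^q$ generates $H^{2q}(\S^{2q+1}/G; \Z_p)$. Since $M/U(N) = M$, Poincar\'e duality shows that $L^{\oplus N} \oplus F$ is essential.

Represent $B$ on any infinite-dimensional space, and apply Proposition \ref{prop:core} with $H' = \C\xi$ and $d = 1$. For each $\varepsilon > 0$, we obtain $s \in \S^{2q+1}$ and a state $\omega = \langle \pi_{\mathbf{u}}(\Psi_{t,s}(\cdot))\xi, \xi \rangle$ of $A$ such that for all $i$ and $l$,
\begin{equation*}
\operatorname{Var}_\omega(a_i) < \varepsilon^2, \qquad |s_l|^{2e_i} \operatorname{Var}_\omega(b_i) < \varepsilon^2, \qquad |\omega(b_i)| \sum_l |s_l|^{2e_i} < \varepsilon.
\end{equation*}
Some coordinate has $|s_l|^2 \geq 1/(q+1)$, so all of the variances and all of the values $\omega(b_i)$ tend to zero with $\varepsilon$. The elements $a_i$ and $b_i$ were arbitrary. By weak-$*$ compactness, some state has variance zero on every homogeneous element and vanishes in every nonzero degree. It is an invariant character, contrary to the hypothesis.
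\end{proof}

\begin{cor}
Let $A$ be $C(\S^k_\rho)$, $\mathfrak{R}^{2n}_\rho$, or any other algebra with a $\Z_2$ action and odd elements satisfying $\sum z_j^* z_j = 1$. Then no equivariant homomorphism $A \to A$ is homotopic in $A * B$ to a homomorphism into $B$, for any $B$.
\end{cor}
\begin{proof}
An invariant character would vanish on each $z_j$.
\end{proof}

We close with two examples which show that the hypotheses are needed.

\begin{exam}
Free products cannot be replaced by tensor products. Let $A = M_2(\C)$, graded by conjugation with $\operatorname{diag}(1, -1)$, and let $P \in A \otimes A$ be the projection onto the antisymmetric tensors. Conjugation by the even unitaries $e^{\pi i s P}$ is an equivariant homotopy from $a \mapsto a \otimes 1$ to $a \mapsto 1 \otimes a$. Thus $A$ maps equivariantly to the tensor join of two copies of $A$, although it has no characters.
\end{exam}

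\begin{exam}
In Theorem \ref{thm:homotopy}, the equivariant map may not itself use the coefficients. Let $A = C(\Z_2)$ be generated by an odd self-adjoint unitary $x$, and let $B = \cO_2$, with generating isometries $s_1, s_2$ and the trivial action. The self-adjoint unitaries
\begin{equation*}
x' = s_1 x s_1^* - s_2 x s_2^* \qquad \textrm{and} \qquad w = s_1 s_2^* + s_2 s_1^*
\end{equation*}
anticommute. Therefore $x \mapsto \sqrt{1 - s^2}\, x' + s w$ is a homotopy from an equivariant homomorphism $A \to A * B$ to a homomorphism into $B$.
\end{exam}

\end{document}
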